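\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\Mod}{\textup{-Mod}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\bf A short proof of the recollement theorem\\ for good tilting modules}
\end{center}
\begin{center}
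Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen and Xi proved that the derived category of the endomorphism ring of a good
$n$-tilting $A$-module is a recollement of the derived categories of $A$ and of an
$n$-symmetric subcategory $\sE$, both for unbounded and for bounded-above complexes.
We give a short proof that relies only on standard facts about derived categories.
Its main step turns a roof between two complexes over $\sE$ into a roof over $\sE$ by
taking a single cokernel. It needs no tilting $t$-structure, differential graded
algebra or passage to homotopy limits, and no quasi-inverse functor has to be
constructed.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{s1}

A classical tilting module makes a ring derived equivalent to the endomorphism ring of
the module (see \cite{Ha,CPS}). When the module is allowed to be infinitely generated,
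the derived tensor functor may have a nonzero kernel, and describing this kernel is a
basic problem of the theory. The modules for which the problem has been studied are the
following.

\begin{Def}{\rm\cite{AC,BMT}}\label{tilting}
Let $A$ be a ring and $n\ge 0$. A left $A$-module $T$ is a \emph{good $n$-tilting
module} if

$(T1)$ the projective dimension of ${}_AT$ is at most $n$;

$(T2)$ $\Ext_A^j(T,T^{(I)})=0$ for every $j\ge1$ and every set $I$;

$(T3)$ there is an exact sequence $0\to A\to T_0\to\cdots\to T_n\to0$ of $A$-modules
in which each $T_i$ is a direct summand of a finite direct sum of copies of $T$.
\end{Def}

For such a module, put $B:=\End_A(T)$,
$G:=T\otimes_B^{\mathbb L}-:\sD(B)\to\sD(A)$ and
$$\sE:=\{Y\in B\Mod\mid \Tor_j^B(T,Y)=0\ \text{ for all } j\ge0\}.$$
The aim of this article is a short proof of the following theorem of Chen and Xi.
Symmetric subcategories are recalled in Section \ref{s3}.

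\begin{Theo}{\rm\cite[Theorem 1.2]{CX3}}\label{main}
Let $T$ be a good $n$-tilting module over a ring $A$. Then $\sE$ is an $n$-symmetric
subcategory of $B\Mod$, and there is a recollement
$$\xymatrix@C=1.3cm{\sD(\sE)\ar[r]&\sD(B)\ar[r]^{G}\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]
&\sD(A)\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]}$$

\medskip\noindent
in which $\sD(\sE)\to\sD(B)$ is induced by the inclusion $\sE\subseteq B\Mod$. It
restricts to a recollement among $\sD^-(\sE)$, $\sD^-(B)$ and $\sD^-(A)$.
\end{Theo}

The recollement with $\Ker(G)$ as its left term goes back to Bazzoni, Mantese and
Tonolo \cite{BMT}. This kernel is the derived category of a differential graded algebra
\cite{Ya,BP}. It comes from a homological ring epimorphism if $n\le1$ \cite{CX1}, but
not in general \cite{CX2}. The hard part of Theorem \ref{main} is that
$\sD(\sE)\to\Ker(G)$ is fully faithful.

We know of two earlier proofs. Both apply the cokernel of the unit
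$P\to\Hom_A(T,T\otimes_BP)$ to projective resolutions, and so obtain a functor
$\sD(B)\to\sD(\sE)$ whose shift is a quasi-inverse on $\Ker(G)$. Chen and Xi \cite{CX3}
use the heart of the tilting $t$-structure studied in \cite{Bz}, an auxiliary exact
category between $\sE$ and $B\Mod$, and a computation with character modules. These
settle the bounded-above case, and homotopy limits then give the unbounded one. Pan and
Xu \cite{PX} have recently extended the unbounded recollement to big tilting complexes.
As outlined in their introduction, they first obtain the localisation from a
differential graded double centraliser argument. Next they compare the termwise unit
with the derived one, successively on bounded, bounded-above and unbounded complexes.
Finally, a functorial pushout provides the required natural isomorphism in $\sD(\sE)$.

The proof given here lifts one morphism at a time. A morphism in $\sD(B)$ between
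complexes $X$ and $Y$ over $\sE$ is a roof $X\leftarrow P\to Y$, where $P$ is a
projective resolution of $X$. The unit embeds $P$ into the complex
$N:=\Hom_A(T,T\otimes_BP)$. This complex is exact by dimension shifting, and $N/P$ has
its terms in $\sE$. It follows that
$$Z:=(X\oplus Y\oplus N)/P$$
is a complex over $\sE$, and that $X\to Z\leftarrow Y$ represents the given morphism.
So $\sD(\sE)\to\Ker(G)$ is full, and faithfulness is then a formal consequence. No
choice has to be natural, and unbounded complexes need no separate treatment.

Several ingredients are borrowed. The cokernel of the unit, and its use in proving
density, are due to Chen and Xi (see \cite[Proposition 4.6]{CX1} and
\cite[Lemma 4.3]{CX3}). The passage from fullness to faithfulness is an observation of
Rickard \cite[p.~446]{Ri}, which is also used in \cite{CX3}. The complex $Z$ is a
pushout, and in this respect the closest earlier argument is that of Pan and Xu. Our
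contribution is the criterion in Proposition \ref{criterion}, with its direct proof of
fullness. It removes the need for a quasi-inverse and for the comparison results that
accompany one. Every fact about tilting modules that we need, including the recollement
of \cite{BMT}, is proved below from $(T1)$--$(T3)$.

The saving does not depend on $T$ being a module. Call a triangle functor between
derived categories of rings \emph{bounded} if, for some $r\ge0$, it maps $\sD^{\le0}$
into $\sD^{\le r}$ and $\sD^{\ge0}$ into $\sD^{\ge-r}$. Here the superscripts indicate
the degrees in which cohomology may be nonzero. The criterion has the following
consequence, which replaces the realisation of the kernel in \cite{PX} (see Remark
\ref{big}). It is not needed for Theorem \ref{main}.

\begin{Cor}\label{general}
Let $A$ and $B$ be any rings, and let $G:\sD(B)\to\sD(A)$ be a bounded triangle functor
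with a bounded, fully faithful right adjoint $R$. Suppose that, for each projective
$B$-module $U$, the cohomology of $RG(U)$ is concentrated in degree $0$ and the unit
induces an injective map $U\to H^0(RG(U))$. Put $\sE:=B\Mod\cap\Ker(G)$. Then the
inclusion of $\sE$ induces a triangle equivalence $\sD(\sE)\to\Ker(G)$.
\end{Cor}

Section \ref{s2} fixes notation and collects the general facts that we use. Section
\ref{s3} recalls symmetric subcategories and establishes the criterion. In Section
\ref{s4} we apply it to prove Theorem \ref{main} and Corollary \ref{general}.

\section{Preliminaries}\label{s2}

All results in this section are standard.

\subsection{Derived categories of exact subcategories}

Rings have an identity, modules are left modules unless we say otherwise, and
subcategories are full and closed under isomorphisms. As in \cite{CX3}, morphisms are
composed from left to right: $fg$ means first $f$, then $g$. In particular, an
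$A$-module $T$ is a right module over $\End_A(T)$. Functors are composed from right to
left. We write $\add(T)$, respectively $\Add(T)$, for the direct summands of finite,
respectively arbitrary, direct sums of copies of $T$.

Throughout, $*\in\{\emptyset,-\}$ distinguishes between unbounded and bounded-above
complexes. For a ring $B$, the corresponding category of complexes of $B$-modules is
$\sC^*(B)$, and its derived category is $\sD^*(B)$. We identify $\sD^-(B)$ with the
subcategory of $\sD(B)$ of complexes whose cohomology is bounded above.

Let $\sE$ be an additive subcategory of $B\Mod$ closed under extensions, and let
$\sC^*(\sE)\subseteq\sC^*(B)$ consist of the complexes with all terms in $\sE$. Such a
complex is \emph{strictly exact} if it is exact and its modules of cycles lie in $\sE$.
The derived category $\sD^*(\sE)$ is the Verdier quotient of the homotopy category of
$\sC^*(\sE)$ by the complexes isomorphic there to strictly exact ones (see \cite{Ke}).
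The inclusion of $\sE$ induces a triangle functor $\sD^*(\sE)\to\sD^*(B)$.

\subsection{Resolutions and derived functors}

Every complex $X$ of modules has a \emph{projective resolution}, that is, a
quasi-isomorphism $P\to X$ from a homotopically projective complex $P$ with projective
terms (see \cite{Sp}). Each morphism from $P$ in the derived category is represented by
a chain map. If the cohomology of $X$ is bounded above, then $P$ can be taken bounded
above. Dually, $X$ has an \emph{injective resolution}.

For an $A$-$B$-bimodule $M$, these resolutions define the adjoint pair
$(M\otimes_B^{\mathbb L}-,\,\mathbb R\Hom_A(M,-))$. If $I$ is a homotopically injective
complex, then the counit at $I$ is the composite of the canonical morphism and the
evaluation map:
\begin{equation}\label{counit}
M\otimes_B^{\mathbb L}\Hom_A(M,I)\lra M\otimes_B\Hom_A(M,I)\lra I.
\end{equation}

\begin{Lem}\label{shift}
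Suppose that ${}_AM$ and $M_B$ have projective dimension at most $n$.

$(1)$ If $X\in\sC(A)$ is exact and $\Ext^j_A(M,X^i)=0$ for all $i$ and all $j\ge1$,
then $\Hom_A(M,X)$ is exact.

$(2)$ If $Y\in\sC(B)$ and $\Tor_j^B(M,Y^i)=0$ for all $i$ and all $j\ge1$, then the
canonical morphism $M\otimes_B^{\mathbb L}Y\to M\otimes_BY$ is an isomorphism in
$\sD(A)$.
\end{Lem}

\begin{proof}
(1) The cycles of $X$ form exact sequences $0\to Z^i\to X^i\to Z^{i+1}\to0$. These give
$\Ext^1_A(M,Z^i)\simeq\Ext_A^{n+1}(M,Z^{i-n})=0$ for all $i$, so they stay exact under
$\Hom_A(M,-)$.

(2) Let $C$ be the cone of a projective resolution of $Y$. It is exact, and
$\Tor_j^B(M,C^i)=0$ for $j\ge1$. Hence its cycles satisfy
$\Tor_1^B(M,Z^i)\simeq\Tor^B_{n+1}(M,Z^{i+n})=0$. Thus $M\otimes_BC$, which is the cone
of the morphism in question, is exact.
\end{proof}

\subsection{Recollements}

A \emph{recollement} \cite{BBD} among triangulated categories $\sD''$, $\sD$ and $\sD'$
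consists of two adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ of triangle
functors, with $i_*:\sD''\to\sD$ and $j^*:\sD\to\sD'$. One requires that $i_*$, $j_!$
and $j_*$ are fully faithful, that $j^*i_*=0$, and that for each $X\in\sD$ the units
and counits fit into triangles
\begin{equation}\label{triangles}
\begin{gathered}
i_*i^!X\lra X\lra j_*j^*X\lra i_*i^!X[1],\\
j_!j^*X\lra X\lra i_*i^*X\lra j_!j^*X[1].
\end{gathered}
\end{equation}

\begin{Lem}\label{formal}
Let $G:\sD(B)\to\sD(A)$ be a triangle functor with a fully faithful right adjoint $R$,
and let $i_*:\Ker(G)\to\sD(B)$ be the inclusion.

$(1)$ The functor $i_*$ has a right adjoint $i^!$. We have $i^!R=0$, and the first
triangle in \eqref{triangles} exists with $j^*=G$ and $j_*=R$.

$(2)$ If $G$ preserves products, then it has a left adjoint $L$, and $i_*$ and
$(L,G,R)$ belong to a recollement among $\Ker(G)$, $\sD(B)$ and $\sD(A)$.
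\end{Lem}

\begin{proof}
Part (1) is the basic property of a Bousfield localisation (see
\cite[Section 4.9]{Kr}). By Brown representability, a product-preserving triangle
functor on a compactly generated triangulated category has a left adjoint (see
\cite[Section 5.3]{Kr}). So $L$ exists. If one outer functor of an adjoint triple is
fully faithful, then so is the other. Hence $L$ is fully faithful, and the dual of (1)
supplies $i^*$ and the second triangle.
\end{proof}

\section{Symmetric subcategories and their derived categories}\label{s3}

We first recall symmetric subcategories and their main source.

\begin{Def}{\rm\cite[Definition 3.1]{CX3}}\label{symmetric}
An additive subcategory $\sE$ of $B\Mod$ is \emph{$n$-symmetric} if it is closed under
extensions, products and coproducts, and if it contains the end terms $X$ and $Y$ of
every exact sequence
$$0\lra X\lra E_n\lra\cdots\lra E_0\lra Y\lra0$$
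of $B$-modules with $E_0,\dots,E_n\in\sE$.
\end{Def}

\begin{Lem}\label{symlem}
$(1)$ Every exact complex over an $n$-symmetric subcategory is strictly exact.

$(2)$ {\rm\cite[Example 3.4]{CX3}} Let $M$ be a right $B$-module with a resolution of
length $n$ by finitely generated projective modules. Then each $\Tor_j^B(M,-)$
preserves products, and $\{Y\mid\Tor_j^B(M,Y)=0\text{ for all }j\ge0\}$ is
$n$-symmetric.
\end{Lem}

\begin{proof}
(1) Apply the definition to $n+1$ consecutive terms of the complex.

(2) Tensoring with a finitely generated projective module preserves products and
coproducts, and both of these are exact. So each $\Tor_j^B(M,-)$ preserves them.
Closure under extensions follows from the long exact sequence. Put $\Tor_j=0$ for
$j<0$. Splitting a sequence as in Definition \ref{symmetric} into $n+1$ short exact
sequences gives
$$\Tor_j^B(M,X)\simeq\Tor^B_{j+n+1}(M,Y)\quad\text{for all }j\in\mathbb Z.$$
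The left side is zero for $j<0$ and the right side is zero for $j\ge0$. So both sides
always vanish.
\end{proof}

The next proposition is the main step of the article.

\begin{Prop}\label{criterion}
Let $B$ be a ring, $\sE$ an additive subcategory of $B\Mod$ closed under extensions,
and $\sX$ a triangulated subcategory of $\sD^*(B)$ containing all complexes in
$\sC^*(\sE)$. Assume that

$(a)$ every exact complex over $\sE$ is strictly exact;

$(b)$ for every complex $P\in\sC^*(B)$ of projective modules that lies in $\sX$, there
is an exact sequence
$$0\lra P\stackrel{e}{\lra}N\lra E\lra0$$
in $\sC^*(B)$ such that $N$ is exact and $E\in\sC^*(\sE)$.

\noindent Then the functor $F:\sD^*(\sE)\to\sX$ induced by the inclusion is a triangle
equivalence.
\end{Prop}

\begin{proof}
By $(a)$, an object that $F$ sends to zero is zero. Applying this to cones, we see that
$F$ reflects isomorphisms.

\smallskip
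\emph{$F$ is dense.} An object of $\sX$ is isomorphic to its projective resolution
$P\in\sC^*(B)$. The sequence in $(b)$ shows that $P\simeq E[-1]$ in $\sD^*(B)$.

\smallskip
\emph{$F$ is full.} Let $X,Y\in\sC^*(\sE)$, and let $f:X\to Y$ be a morphism in
$\sD^*(B)$. Choose a projective resolution $p:P\to X$ in $\sC^*(B)$ and a chain map
$q:P\to Y$ representing $pf$. Since $P\simeq X$ lies in $\sX$, there is an embedding
$e:P\to N$ as in $(b)$. Put
$$Z:=\Coker\big(P\xrightarrow{\ (p,\,-q,\,e)\ }X\oplus Y\oplus N\big),$$
and let $u:X\to Z$, $s:Y\to Z$ and $v:N\to Z$ be the induced chain maps. As $e$ is
injective, the image of $P$ meets $X\oplus Y$ in zero. So we have exact sequences of
complexes
$$0\lra X\oplus Y\lra Z\lra E\lra 0,$$
$$0\lra Y\stackrel{s}{\lra}Z\lra
\Coker\big(P\xrightarrow{(p,\,e)}X\oplus N\big)\lra0.$$
The first shows that $Z\in\sC^*(\sE)$. In the second, $(p,e)$ is injective, and it is a
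quasi-isomorphism because $N$ is exact. Its cokernel is therefore exact. Hence $s$ is a
quasi-isomorphism, and it is invertible in $\sD^*(\sE)$ because $F$ reflects
isomorphisms.

By construction, $pu-qs+ev=0$. In $\sD^*(B)$ we have $N\simeq0$, and so $pu=qs=pfs$.
Cancelling the isomorphism $p$ gives $u=fs$. Thus $f=F(us^{-1})$.

\smallskip
\emph{$F$ is faithful.} This is the argument of \cite[p.~446]{Ri}. Suppose that
$F(g)=0$, and complete $g$ to a triangle
$X\stackrel{g}{\to}Y\stackrel{h}{\to}W\to X[1]$ in $\sD^*(\sE)$. Then $F(h)$ is a split
monomorphism. As $F$ is full, there is a morphism $k:W\to Y$ with $F(hk)=1$. So $hk$ is
an isomorphism, and $ghk=0$ forces $g=0$.
\end{proof}

\section{Good tilting modules and recollements}\label{s4}

Until the end of the proof of Theorem \ref{main}, $T$ is a good $n$-tilting
$A$-module, and $B$, $G$ and $\sE$ are associated with $T$ as in Section \ref{s1}. We
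put $R:=\mathbb R\Hom_A(T,-)$ and
$$T^\perp:=\{X\in A\Mod\mid\Ext^j_A(T,X)=0\text{ for all }j\ge1\}.$$
This class contains the injective modules and, by $(T2)$, also $\Add(T)$.

\subsection{The kernel of the derived tensor functor}

The first lemma is classical (compare \cite{Mi} and \cite[Section 1]{BMT}).

\begin{Lem}\label{evaluation}
$(1)$ The right module $T_B$ has a resolution of length $n$ by finitely generated
projective modules.

$(2)$ If $X\in T^\perp$, then $\Tor_j^B(T,\Hom_A(T,X))=0$ for $j\ge1$, and the
evaluation $\varepsilon_X:T\otimes_B\Hom_A(T,X)\to X$ is bijective.
\end{Lem}

\begin{proof}
Let $X\in T^\perp$. Every term $V$ of the sequence in $(T3)$ satisfies
$\Ext_A^j(V,X)=0$ for $j\ge1$. The kernel of a surjection between two such modules has
the same property. Starting from $T_n$, we see that all cycles of the sequence have it.
Therefore
\begin{equation}\label{resolution}
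0\to\Hom_A(T_n,X)\to\cdots\to\Hom_A(T_0,X)\to\Hom_A(A,X)\to0
\end{equation}
is exact. For $X=T$, this is a resolution of $T_B$ by the finitely generated projective
modules $Q_i:=\Hom_A(T_i,T)$, which proves (1).

The composition map
$$\Hom_A(V,T)\otimes_B\Hom_A(T,X)\lra\Hom_A(V,X)$$
is natural in $V$. It is bijective for $V=T$, hence for $V\in\add(T)$, and for $V=A$ it
is $\varepsilon_X$. So it identifies the complex $Q_\bullet\otimes_B\Hom_A(T,X)$ with
$\Hom_A(T_\bullet,X)$ and induces $\varepsilon_X$ on homology in degree zero. Now (2)
follows from the exactness of \eqref{resolution}.
\end{proof}

By (1), Lemmas \ref{shift} and \ref{symlem}(2) apply to $M=T$. In particular, $\sE$ is
$n$-symmetric.

\begin{Prop}\label{kernel}
For $*\in\{\emptyset,-\}$, the inclusion $\sE\subseteq B\Mod$ induces a triangle
equivalence $\sD^*(\sE)\to\Ker(G)\cap\sD^*(B)$.
\end{Prop}

\begin{proof}
We apply Proposition \ref{criterion} to $\sX:=\Ker(G)\cap\sD^*(B)$. If
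$Y\in\sC^*(\sE)$, then $G(Y)\simeq T\otimes_BY=0$ by Lemma \ref{shift}(2), so
$Y\in\sX$. Condition $(a)$ holds by Lemma \ref{symlem}(1). It remains to check $(b)$.

For a projective $B$-module $U$, consider the unit
$$\eta_U:U\lra\Hom_A(T,T\otimes_BU),\qquad x\longmapsto(t\mapsto t\otimes x).$$
If $U=B^{(I)}$, it sends $(b_i)_{i\in I}$ to the map $t\mapsto(tb_i)_{i\in I}$, so it
is injective. Passing to direct summands, $\eta_U$ is injective for every projective
$U$. Since $T\otimes_BU\in\Add(T)\subseteq T^\perp$, Lemma \ref{evaluation}(2) shows
that $\Tor_j^B(T,-)$ vanishes on the target of $\eta_U$ for $j\ge1$, as it does on the
source. The same lemma and the identity
$(T\otimes_B\eta_U)\,\varepsilon_{T\otimes_BU}=1$ show that $T\otimes_B\eta_U$ is
bijective. Thus $\Tor_j^B(T,\eta_U)$ is bijective for all $j\ge0$, and the long exact
sequence gives $\Coker(\eta_U)\in\sE$.

Now let $P\in\sC^*(B)$ be a complex of projective modules with $G(P)=0$. Applying
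$\eta$ termwise, we get an injective chain map
$$e:P\lra N:=\Hom_A(T,T\otimes_BP)$$
in $\sC^*(B)$ with cokernel in $\sC^*(\sE)$. The complex $T\otimes_BP$ has its terms in
$T^\perp$. It is exact, being isomorphic to $G(P)$ by Lemma \ref{shift}(2). Hence $N$
is exact by Lemma \ref{shift}(1), and $(b)$ holds.
\end{proof}

\subsection{Proofs of the theorem and the corollary}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
We have seen that $\sE$ is $n$-symmetric. We check the hypotheses of Lemma
\ref{formal} for $G$ and $R$.

Let $I$ be an injective resolution of a complex of $A$-modules. Its terms lie in
$T^\perp$. By Lemmas \ref{evaluation}(2) and \ref{shift}(2), both maps in
\eqref{counit} are isomorphisms in $\sD(A)$ for $M=T$. So the counit is invertible, and
$R$ is fully faithful.

Products in $\sD(A)$ and $\sD(B)$ are formed termwise. Represent a family of objects of
$\sD(B)$ by complexes $P_\lambda$ of projective modules. The functors $\Tor_j^B(T,-)$,
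$j\ge0$, preserve products. Hence Lemma \ref{shift}(2) applies to
$\prod_\lambda P_\lambda$, and the canonical maps give
$$\textstyle G\big(\prod_\lambda P_\lambda\big)\simeq
T\otimes_B\prod_\lambda P_\lambda\simeq
\prod_\lambda(T\otimes_BP_\lambda)\simeq\prod_\lambda G(P_\lambda).$$
Thus $G$ preserves products. Lemma \ref{formal}(2) yields a left adjoint $L$ of $G$ and
a recollement among $\Ker(G)$, $\sD(B)$ and $\sD(A)$. By Proposition \ref{kernel}, we
may replace $\Ker(G)$ by $\sD(\sE)$.

It remains to restrict the recollement. Clearly, $i_*$ and $G$ preserve bounded-above
cohomology. Let $X\in\sC(A)$ with $X^i=0$ for $i>m$, and let $k>m+n$. By $(T1)$, the
module ${}_AT$ has a projective resolution in degrees $-n,\dots,0$, whereas $X[k]$ is
concentrated in degrees less than $-n$. Hence
$$H^k(RX)\simeq\Hom_{\sD(A)}(T,X[k])=0.$$
For $L$ we test against injective modules, as in \cite{CX3}. If $J$ is an injective
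$B$-module, then
$$\Hom_B(H^k(LX),J)\simeq\Hom_{\sD(B)}(LX,J[-k])
\simeq\Hom_{\sD(A)}(X,G(J)[-k]).$$
The last group is zero: by Lemma \ref{evaluation}(1), the cohomology of $G(J)[-k]$ lies
in degrees at least $k-n>m$. Since $H^k(LX)$ embeds into some injective module, it
vanishes.

So $R$ and $L$ preserve bounded-above cohomology. By the triangles \eqref{triangles},
so do $i^!$ and $i^*$. The recollement therefore restricts to one among
$\Ker(G)\cap\sD^-(B)$, $\sD^-(B)$ and $\sD^-(A)$. Finally, the two equivalences of
Proposition \ref{kernel} are induced by the same inclusion. They thus identify the
canonical functor $\sD^-(\sE)\to\sD(\sE)$ with the inclusion
$\Ker(G)\cap\sD^-(B)\subseteq\Ker(G)$. This completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{general}}]
Now $G$, $R$ and $\sE$ are as in the corollary. We begin with a familiar truncation
argument, which shows:

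\smallskip
$(\dagger)$ If a bounded triangle functor $S$ annihilates every term of a complex $X$,
then $S(X)=0$.
\smallskip

\noindent Let $r$ be a bound for $S$, and fix $k\in\mathbb Z$. Brutal truncation
filters $X$ with three subquotients. They are concentrated in degrees greater than
$k+r$, in degrees $k-r,\dots,k+r$, and in degrees less than $k-r$. The cohomological
functor $H^kS$ vanishes on the outer two by the choice of $r$. It vanishes on the
middle one, which is a finite extension of shifts of terms of $X$. So $H^k(SX)=0$, and
$(\dagger)$ follows.

We apply Proposition \ref{criterion} to $\sX:=\Ker(G)$. The subcategory $\sE$ is closed
under extensions, and complexes over $\sE$ lie in $\sX$ by $(\dagger)$. Let $r$ be a
bound for $G$. The cycles $Z^i$ of an exact complex over $\sE$ satisfy
$G(Z^i)\simeq G(Z^{i-m})[m]\in\sD^{\le r-m}$ for all $m\ge0$. Hence $G(Z^i)=0$, which
is condition $(a)$.

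Let $\Gamma:=i_*i^!$ be given by Lemma \ref{formal}(1). The triangles
$\Gamma X\to X\to RG(X)\to\Gamma X[1]$ show that $\Gamma$ is bounded. On projective
modules, $N(U):=H^0(RG(U))$ is an additive functor, and the unit gives a natural
injection $e_U:U\to N(U)$. By hypothesis, $N(U)\simeq RG(U)$ in $\sD(B)$, and under
this isomorphism $e_U$ is the unit. Therefore $\Gamma N(U)=0$, and
$\Coker(e_U)\simeq\Gamma U[1]$ lies in $\sE$.

Let $P\in\Ker(G)$ be a complex of projective modules. Applying $e$ termwise gives an
exact sequence $0\to P\to N\to E\to0$ with $E\in\sC(\sE)$. Since $G(P)=0=G(E)$, we have
$G(N)=0$, and so $N\simeq\Gamma N$. But $\Gamma N=0$ by $(\dagger)$. Thus $N$ is exact,
which is condition $(b)$.
\end{proof}

\begin{Rem}\label{big}
Let $T$ be a big tilting complex in the sense of \cite{PX}. Up to isomorphism in
$\sD(A)$, this is a bounded complex of projective $A$-modules such that
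$\Hom_{\sD(A)}(T,T^{(I)}[k])=0$ for all $k\ne0$ and all sets $I$, and such that $A$
lies in the thick subcategory generated by $T$. Put $B:=\End_{\sD(A)}(T)$.

The first step of \cite{PX}, which we do not reprove, makes $T$ a perfect complex of
right $B$-modules and shows that $G=T\otimes_B^{\mathbb L}-$ has a fully faithful right
adjoint $R$. Given this, $G$ is bounded because $T_B$ is perfect, and $R$ is bounded
because $H^k(RX)\simeq\Hom_{\sD(A)}(T,X[k])$. The same formula shows that
$RG(B^{(I)})$ has cohomology only in degree $0$, where the unit is the canonical
injection $B^{(I)}\to\Hom_{\sD(A)}(T,T^{(I)})$. Both properties pass to direct
summands of $B^{(I)}$. So Corollary \ref{general} gives the equivalence
$\sD(\sE)\simeq\Ker(G)$ in the main theorem of \cite{PX}.
\end{Rem}

\end{document}
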